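\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\GCD}{GCD}
\DeclareMathOperator{\LCM}{LCM}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Polynomial semiconjugacies, B\"ottcher functions, and linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Pakovich on polynomial solutions of the equation $A\circ X=X\circ B$. These include the description of solutions by the filled-in Julia set of $B$, and the existence, for non-special $B$, of a universal semiconjugacy whose degree is bounded in terms of $\deg B$. We use neither the Ritt theory of decompositions nor results on polynomials sharing preimages of compact sets. Their place is taken by the B\"ottcher function of $B$ and by a linear differential equation of order at most two, which is found by counting coefficients.
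\end{abstract}

\section{Introduction}

Let $A$ and $B$ be complex polynomials of degree at least two. A non-constant polynomial $X$ satisfying
\begin{equation}\label{semi}
A\circ X=X\circ B
\end{equation}
is called a \emph{semiconjugacy} from $B$ to $A$; we allow $\deg X=1$. If such an $X$ exists, we write $A\leq B$. We denote by $\E(B)$ the set of all semiconjugacies from $B$, by $\D(B)$ the set of their degrees, and by $K(B)$ the filled-in Julia set, which consists of the points with bounded $B$-orbit. A polynomial of degree $n$ is \emph{special} if it is conjugate to $z^n$ or to $\pm T_n$, where $T_n$ is the Chebyshev polynomial.

Equation \eqref{semi} governs the invariant curves of maps $(x,y)\mapsto (f(x),g(y))$, described by Medvedev and Scanlon \cite{ms}, and the decompositions of iterates, described by Zieve and M\"uller \cite{zm}. Both papers rest on the Ritt theory \cite{ritt}. The general structure of solutions of \eqref{semi} was determined by Pakovich \cite{pj} in six theorems. The first is the basis of that paper, and the sixth is its deepest result. In this paper we reprove all six, keeping their numbering.

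\begin{theorem}[\cite{pj}]\label{julia}
If \eqref{semi} holds, then $X^{-1}(K(A))=K(B)$. Conversely, let $X$ be a non-constant polynomial such that $X^{-1}(K)=K(B)$ for a compact set $K$. Then $X$ is a semiconjugacy from $B$ to a polynomial $\widetilde A$ with $K(\widetilde A)=K$. If in addition $K=K(A)$, where $\deg A=\deg B$, then $\widetilde A=\mu\circ A$ for a polynomial $\mu$ of degree one with $\mu(K(A))=K(A)$.
\end{theorem}

The next two theorems compare different semiconjugacies from $B$.

\begin{theorem}[\cite{pj}]\label{lattice}
Let $X_1,X_2\in\E(B)$ have degrees $m_1,m_2$. Then there are $X,W\in\E(B)$, of degrees $\LCM(m_1,m_2)$ and $\GCD(m_1,m_2)$ respectively, and polynomials $U_i,V_i$ such that $X=U_i\circ X_i$ and $X_i=V_i\circ W$ for $i=1,2$.
\end{theorem}

\begin{theorem}[\cite{pj}]\label{fixed}
Let $B$ be non-special, and let $X_0$ be a semiconjugacy from $B$ to $A$. Then the semiconjugacies from $B$ to $A$ of degree at least $\deg X_0$ are exactly the polynomials $\widetilde A\circ X_0$, where $\widetilde A$ is a non-constant polynomial commuting with $A$.
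\end{theorem}

In the following statement constants have degree zero, so that vertical and horizontal lines are included.

\begin{theorem}[\cite{pj}]\label{curves}
Let $f$ and $g$ be non-special polynomials of degree at least two. The irreducible $(f,g)$-invariant curves in $\C^2$ are exactly the curves $u(x)=v(y)$, where $u$ and $v$ are polynomials of coprime degrees such that $t\circ u=u\circ f$ and $t\circ v=v\circ g$ for some polynomial $t$.
\end{theorem}

Write $A\sim B$ if one can pass from $B$ to $A$ by finitely many steps of the form $U\circ V\to V\circ U$, where $U$ and $V$ are polynomials. Rational $U$ and $V$ give nothing new, since the factors of a polynomial become polynomials after a M\"obius change of the intermediate variable.

\begin{theorem}[\cite{pj}]\label{equiv}
The following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $A\leq B$ and $B\leq A$;
\item[\rm(ii)] $A\sim B$;
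\item[\rm(iii)] there are semiconjugacies $X$ from $B$ to $A$ and $Y$ from $A$ to $B$ with $Y\circ X=B^{\circ d}$ for some $d\geq0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{pj}]\label{univ}
Let $B$ be a non-special polynomial of degree $n\geq2$. Then there is a semiconjugacy $X$ from $B$ to a polynomial $A$ with the following property: for every $C\leq B$ one can write $X=U_C\circ X_C$, where $X_C$ is a semiconjugacy from $B$ to $C$ and $U_C$ is a semiconjugacy from $C$ to $A$. Moreover, $2\leq \deg X\leq c(n)$, where $c(n)$ depends only on $n$.
\end{theorem}

The estimate given in \cite{pj} is $c(n)\leq (n-1)!\,n^{2\log_2n+3}$. Our proof recovers it, and also gives $c(n)\leq 72\,n^{2\log_2n+5}$ (Remark \ref{bound}).

In \cite{pj}, Theorems \ref{julia}--\ref{fixed} are deduced from the classification of polynomials sharing preimages of compact sets \cite{p1}. The shortest treatment of Theorem \ref{julia} known to us is in \cite{pi}, where the necessary part of \cite{p1} is reproved using the uniqueness of polynomials of least deviation and their behavior under composition. The proof of Theorem \ref{univ} in \cite{pj} needs much more: the theorem of Engstrom \cite{en}, the second Ritt theorem, the resulting classification of solutions of \eqref{semi} with coprime degrees, and a study of power and Chebyshev factors of $X$. The later finiteness theorem for rational functions \cite{pf} uses orbifolds and genus estimates for curves $A(x)=D(y)$.

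Here Theorem \ref{julia} comes from the maximum principle. The remaining difficulty is concentrated in one inequality, from which Theorem \ref{univ} follows in a few lines.

\begin{theorem}\label{key}
Let $B$ be a non-special polynomial of degree $n\geq 2$. If $a,b\in\D(B)$ and $b\geq 6a$, then $a/\GCD(a,b)\leq 2n$.
\end{theorem}

Notice that this inequality could be extracted from the second Ritt theorem and \cite[Theorem 5.2]{pj}. Our contribution is a direct proof, which does not classify any decompositions. We show by linear algebra that a semiconjugacy of degree $b$, regarded as a function of a semiconjugacy of degree $a$, satisfies a linear differential equation of order at most two. If $a/\GCD(a,b)$ is large, this forces a long gap in its expansion at infinity, and such a gap occurs only for special $B$.

The other ingredients have known sources. Green and B\"ottcher functions are classical tools for questions of this type (see \cite{ah}, \cite{be}, \cite{jz}, and especially Dinh \cite{d}). Averaging over fibers, which we apply to the Green function, is applied to polynomials in \cite{p1}. Polynomial parts of powers of the B\"ottcher function are the Faber polynomials, used in dynamics for instance in \cite{bd}. Constructing an auxiliary expression by counting coefficients is the usual device of Pad\'e approximation and transcendence theory. Finally, the comparison of $\deg X$ with powers of $n$ at a single prime, the chain of steps in Theorem \ref{equiv}, and the parametrization of invariant curves follow \cite{pj}; the last of these goes back to \cite{ms}.

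Section 2 recalls the B\"ottcher function and gives a test for a polynomial to be special. Theorems \ref{julia} and \ref{lattice} are proved in Section 3, and Theorems \ref{key} and \ref{univ} in Section 4. The remaining three theorems are deduced in Section 5.

\section{Overview of B\"ottcher functions}

Let $B$ be a polynomial of degree $n\geq2$. We use two standard facts from complex dynamics (see \cite[\S 9]{mil}).

First, there is a function $\psi(w)=cw+O(1)$, $c\neq0$, meromorphic near infinity, such that
\begin{equation}\label{bott}
B(\psi(w))=\psi(w^n),
\end{equation}
and such a function is determined by its leading coefficient $c$. We fix $\psi$ and denote its inverse by $\varphi$, so that $\varphi\circ B=\varphi^n$. Throughout the paper the variables $z$ and $w$ are related by
$$z=\psi(w),\qquad w=\varphi(z).$$
Thus every polynomial in $z$ of degree $m$ expands in decreasing powers of $w$, starting with $w^m$, and composing it with $B$ on the right amounts to replacing $w$ by $w^n$. The symbol $O$ always refers to expansions at infinity.

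Second, the Green function $G=\lim_{k\to\infty} n^{-k}\log^+|B^{\circ k}|$ is continuous on $\C$, vanishes on $K(B)$, is harmonic off $K(B)$, and equals $\log|\varphi|$ near infinity.

\begin{lemma}\label{special}
If $w^b+\gamma w^{-b}$ is a polynomial in $z$ for some $b\geq1$ and $\gamma\in\C$, then $B$ is special.
\end{lemma}

\begin{proof}
Call this polynomial $Q$, and set $R=(\varphi'/\varphi)^2$. Differentiation gives $(Q')^2=b^2R\,(Q^2-4\gamma)$, so $R$ is a rational function of $z$. From $\varphi\circ B=\varphi^n$ we get
$$(R\circ B)\,(B')^2=n^2R.$$
Counted with multiplicity, the left side has at least $n$ times as many zeros in $\C$ as $R$. Hence $R$ has no zeros in $\C$. Since $R=z^{-2}+O(z^{-3})$, it follows that $1/R=(z-\beta)^2+\kappa$ for some constants $\beta,\kappa$.

With $D=w\,d/dw$, this reads $(Dz)^2=(z-\beta)^2+\kappa$, and applying $D$ gives $D^2z=z-\beta$. Therefore $z-\beta$ is a linear combination of $w$ and $w^{-1}$. After an affine conjugation of $B$ we have $z=w+\delta^2/w$, and \eqref{bott} becomes
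$$B(w+\delta^2/w)=w^n+\delta^2/w^n .$$
If $\delta=0$, then $B=z^n$. Otherwise the symmetry $w\mapsto\delta^2/w$ of the left side gives $\delta^{n-1}=\pm1$, and substituting $w=\delta e^{i\theta}$ we obtain $B(2\delta\cos\theta)=\pm2\delta\cos n\theta$. Thus $B$ is conjugate to $\pm T_n$.
\end{proof}

\section{Semiconjugacies and expansions at infinity}

\subsection{A criterion for semiconjugacy}

Let $\R_m$ be the ring of polynomials in $z$ whose expansions contain only integer powers of $w^m$. The degree of a non-zero element of $\R_m$ is divisible by $m$. So, if $\R_m$ contains a polynomial $X$ of degree $m$, the leading term of any element can be cancelled by a constant multiple of a power of $X$. By induction on the degree,
\begin{equation}\label{ring}
\R_m=\C[X]\qquad\text{whenever } X\in\R_m \text{ and } \deg X=m.
\end{equation}

\begin{proposition}\label{crit}
For a polynomial $X$ of degree $m\geq1$ the following conditions are equivalent:
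\begin{enumerate}
\item[\rm(a)] $X\in\E(B)$;
\item[\rm(b)] $K(B)$ is a union of fibers of $X$;
\item[\rm(c)] $X\in\R_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). If \eqref{semi} holds, then $X$ maps the $B$-orbit of $z$ onto the $A$-orbit of $X(z)$. As $X$ is proper, one orbit is bounded exactly when the other is. Thus
\begin{equation}\label{pull}
X^{-1}(K(A))=K(B).
\end{equation}

(b)$\Rightarrow$(c). Counting the points of a fiber with multiplicity, set
$$H(z)=\frac1m\sum_{X(y)=X(z)}G(y).$$
This function is continuous. By (b), it vanishes on $K(B)$ and is harmonic off $K(B)$, the finitely many points over critical values of $X$ being removable singularities. Also $H-G\to0$ at infinity, because $|y/z|\to1$ for every $y$ in the sum. By the maximum principle $H=G$, so $G$ is constant on the fibers of $X$.

Near infinity $X$ is the $m$th power of a univalent function. Hence for every $\zeta$ with $\zeta^m=1$ there is a germ $\sigma(z)=\zeta z+O(1)$ such that $X\circ\sigma=X$. The holomorphic function $(\varphi\circ\sigma)/\varphi$ has modulus one, so it is the constant $\zeta$. This means that the expansion of $X$ is invariant under $w\mapsto\zeta w$.

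(c)$\Rightarrow$(a). Replacing $w$ by $w^n$ shows that $X\circ B\in\R_m$. Now apply \eqref{ring}.
\end{proof}

\begin{corollary}\label{factor}
Let $X_1$ and $X_2$ be semiconjugacies from $B$ to $A_1$ and $A_2$ respectively. If $\deg X_1$ divides $\deg X_2$, then $X_2=U\circ X_1$, where $U$ is a semiconjugacy from $A_1$ to $A_2$.
\end{corollary}

\begin{proof}
We have $X_2\in\R_{\deg X_2}\subset\R_{\deg X_1}=\C[X_1]$, so $X_2=U\circ X_1$. It remains to cancel $X_1$ in $A_2\circ U\circ X_1=U\circ X_1\circ B=U\circ A_1\circ X_1$.
\end{proof}

\subsection{Proofs of Theorem \ref{julia} and Theorem \ref{lattice}}

\begin{proof}[Proof of Theorem \ref{julia}]
The first assertion is \eqref{pull}. If $X^{-1}(K)=K(B)$, then by Proposition \ref{crit} $X$ is a semiconjugacy from $B$ to some $\widetilde A$, and $K(\widetilde A)=K$ by \eqref{pull} and the surjectivity of $X$.

Suppose also that $K=K(A)$ and $\deg A=\deg B$. Since $K(A)=K(\widetilde A)$ is a union of fibers of $\widetilde A$, Proposition \ref{crit} gives $\widetilde A\in\E(A)$. So $A$ and $\widetilde A$ are elements of $\E(A)$ of equal degree, and $\widetilde A=\mu\circ A$ with $\deg\mu=1$ by Corollary \ref{factor}. Finally, $\mu(K)=\mu(A(K))=\widetilde A(K)=K$.
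\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Set $M=\LCM(m_1,m_2)$. Since $X_i^k$ is a series in $w^{m_i}$ starting with $w^{km_i}$, we can choose the coefficients of a polynomial $U_i$ one after another so that
$$U_i\circ X_i=w^M+O(w^{-1}),\qquad i=1,2.$$
These two polynomials coincide, as their difference vanishes at infinity. Their common value $X$ has degree $M$ and lies in $\R_{m_1}\cap\R_{m_2}=\R_M$. Hence $X\in\E(B)$.

To find $W$ we imitate the usual proof of the L\"uroth theorem. Set $d=\GCD(m_1,m_2)$. As a polynomial in $y$, the difference $X_i(y)-X_i(z)$ has the $m_i$ distinct roots $\psi(\zeta w)$, where $\zeta^{m_i}=1$. So the monic greatest common divisor of these two polynomials is $\prod_{\zeta^d=1}(y-\psi(\zeta w))$. Its coefficients lie in $\C(z)$ by the Euclidean algorithm, and then in $\C[z]$ by the Gauss lemma. In particular, $W=\prod_{\zeta^d=1}\psi(\zeta w)$ is a polynomial in $z$. It has degree $d$ and lies in $\R_d$. Hence $W\in\E(B)$, and $X_i=V_i\circ W$ by Corollary \ref{factor}.
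\end{proof}

\section{Degrees of semiconjugacies from a fixed $B$}

\subsection{Proof of Theorem \ref{key}}

Set $e=a/\GCD(a,b)$, and assume that $e>2n$. Take $P,Q\in\E(B)$ of degrees $a$ and $b$. By Proposition \ref{crit}, $P$ is a series in $w^a$ and $Q$ is a series in $w^b$. Multiplying $Q$ by a constant and adding a constant, we may suppose that
$$Q=g(w^b),\qquad g(v)=v+\gamma v^{-1}+O(v^{-2}).$$
We will show that $g(v)=v+\gamma v^{-1}$, which contradicts Lemma \ref{special}.

\medskip
\noindent\emph{Step 1: a differential equation for $Q$.}
Let $s=1$ if $\gamma=0$, and $s=2$ otherwise. Put $r=\lceil b/a\rceil+2$, and consider the operator
$$L=\sum_{j=0}^{s}p_j(P)\,\frac{d^j}{dP^j},$$
where $p_0,\dots,p_s$ are polynomials of degree at most $r$ with undetermined coefficients. We have
$$\frac{d}{dP}\,w^k=\frac{k\,w^k}{w\,dP/dw},$$
and the denominator, like $P$ itself, is a series in $w^a$ starting with $w^a$. Therefore, for every integer $k$,
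\begin{equation}\label{shift}
L(w^k)\ \text{ contains only powers }\ w^{k+ia}\ \text{ with }\ i\in\mathbb Z,\ i\leq r .
\end{equation}

We require that
$$L(w^b)=O(w^{-3a})\qquad\text{and}\qquad L(\gamma w^{-b})=O(w^{-3a}).$$
Since $b+ia>-3a$ implies $i\geq -r$, the first requirement amounts to at most $2r+1$ homogeneous linear equations for the coefficients of the $p_j$. Since $-b+ia>-3a$ implies $i\geq1$, the second amounts to at most $r$ equations, and to none if $\gamma=0$. The number of unknowns is $2r+2$ if $\gamma=0$, and $3r+3$ otherwise. In both cases there is a solution $L\neq0$, which we fix.

By \eqref{shift}, $L$ sends the remainder $Q-w^b-\gamma w^{-b}=O(w^{-2b})$ to $O(w^{ra-2b})$, and
$$ra-2b<3a-b\leq-3a.$$
Hence $L(Q)=O(z^{-3a})$, and so $(P')^3L(Q)=O(z^{-3})$, where primes denote derivatives in $z$. On the other hand, $(P')^3L(Q)$ is a polynomial in $z$, because
$$\frac{dQ}{dP}=\frac{Q'}{P'},\qquad \frac{d^2Q}{dP^2}=\frac{Q''P'-Q'P''}{(P')^3}.$$
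We conclude that $L(Q)=0$.

\medskip
\noindent\emph{Step 2: a gap in the series $g$.}
For each residue $j$ modulo $e$, let $Q_j$ be the part of the expansion of $Q$ formed by the powers $w^{kb}$ with $k\equiv j\pmod e$. Notice that $kb\equiv k'b\pmod a$ if and only if $k\equiv k'\pmod e$. So, by \eqref{shift}, no power of $w$ occurs in two of the series $L(Q_j)$. As their sum is zero, $L(Q_j)=0$ for every $j$.

The non-zero $Q_j$ are linearly independent, and $L$ is a non-zero linear differential operator of order at most $s$. Hence at most $s$ of the $Q_j$ are non-zero. But $Q_1\neq0$, and if $\gamma\neq0$, then also $Q_{-1}\neq0$; the residues $1$ and $-1$ are distinct since $e>2$. Thus every exponent occurring in $g$ is congruent to $\pm1$ modulo $e$. In particular,
\begin{equation}\label{gap}
g(v)=g_0(v)+O(v^{1-e}),\qquad\text{where}\quad g_0(v)=v+\gamma v^{-1}.
\end{equation}

\medskip
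\noindent\emph{Step 3: the series terminates.}
Let $A$ be the polynomial of degree $n$ with $A\circ Q=Q\circ B$. Then $A(g(v))=g(v^n)$, and \eqref{gap} yields
$$A(g_0(v))-g_0(v^n)=O(v^{n-e}).$$
The left side is a Laurent polynomial with no exponents below $-n$, while $n-e<-n$. So it is zero. Thus $g$ and $g_0$ both satisfy equation \eqref{bott} for the polynomial $A$. They have the same leading coefficient, and therefore $g=g_0$. \qed

\subsection{Proof of Theorem \ref{univ}}

Let $\D_0$ be the set of $m\in\D(B)$ not divisible by $n$, and set $k=\lfloor\log_2n\rfloor+2$, so that $2^k>2n$. For $m\in\D_0$ there is a prime $p$ with $\ord_pm<\ord_pn$. Then $\ord_p(n^k)-\ord_pm\geq k$, whence
$$n^k/\GCD(n^k,m)\geq p^k>2n.$$
Since $B^{\circ k}\in\E(B)$, Theorem \ref{key} with $a=n^k$ and $b=m$ shows that
\begin{equation}\label{small}
m<6n^k\qquad\text{for all } m\in\D_0.
\end{equation}

Let $M$ be the least common multiple of $n$ and of all elements of $\D_0$. By \eqref{small} it is bounded in terms of $n$, and by Theorem \ref{lattice} there is a semiconjugacy $X$ of degree $M$ from $B$ to some $A$.

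Given $C\leq B$, let $X_C$ be a semiconjugacy from $B$ to $C$ of the least degree. If $n$ divided $\deg X_C$, Corollary \ref{factor} would give $X_C=U\circ B$ with $U$ a semiconjugacy from $B$ to $C$ of smaller degree. So $\deg X_C$ lies in $\D_0$ and divides $M$. By Corollary \ref{factor} again, $X=U_C\circ X_C$, where $U_C$ is a semiconjugacy from $C$ to $A$. \qed

\begin{remark}\label{bound}
To estimate $M$, let $\omega\leq\log_2n$ be the number of primes dividing $n$, and let $N$ be the least power of $n$ with $N\geq36n^k$. By \eqref{small} and Theorem \ref{key}, $m/\GCD(m,N)\leq2n$ for all $m\in\D_0$. Hence every prime power dividing $M/\GCD(M,N)$ is at most $2n$. Further, Theorem \ref{key} with $a=M$ and $b$ a large power of $n$ shows that the largest divisor of $M$ coprime to $n$ is at most $2n$. Therefore
$$M\leq N(2n)^{\omega+1}\leq 36\,n^{\log_2n+3}\cdot2n^{\log_2n+2}=72\,n^{2\log_2n+5}.$$
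For $n\geq8$ this is smaller than $(n-1)!\,n^{2\log_2n+3}$. The latter bound also holds for $n<8$: if $n$ is a prime power, then $M\leq n\cdot 2n$, and if $n=6$, then $M\leq6^6\cdot12^3<5!\cdot6^8$.
\end{remark}

Inequality \eqref{small} also gives the theorem of Zieve and M\"uller in the qualitative form stated in \cite{pj}, although not their sharp constant.

\begin{corollary}[\cite{zm}]
Let $B$ be non-special of degree $n\geq 2$, and let $Y\circ X=B^{\circ s}$ for polynomials $X,Y$. Then $Y=B^{\circ i}\circ\widetilde Y$ and $X=\widetilde X\circ B^{\circ j}$ for some $i,j\geq 0$, where $\widetilde Y\circ\widetilde X=B^{\circ l}$ and $l$ is bounded in terms of $n$.
\end{corollary}

\begin{proof}
Since $K(B)=X^{-1}(Y^{-1}(K(B)))$, we have $X\in\E(B)$. By Corollary \ref{factor}, $X=\widetilde X\circ B^{\circ j}$ with $\widetilde X\in\E(B)$ of degree $m\in\D_0$. The least $l$ with $m\mid n^l$ satisfies $l\leq s-j$ and $l\leq\log_2m<\log_2(6n^k)$. By the same corollary $B^{\circ l}=\widetilde Y\circ\widetilde X$, and cancelling $X$ gives $Y=B^{\circ(s-j-l)}\circ\widetilde Y$.
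\end{proof}

\section{Semiconjugacies with given $A$ and $B$, and invariant curves}

\subsection{Proof of Theorem \ref{fixed}}

Clearly, every $\widetilde A\circ X_0$ as in the theorem is a semiconjugacy from $B$ to $A$. Conversely, let $X$ be a semiconjugacy from $B$ to $A$ with $\deg X\geq\deg X_0$. Write $\deg X_0=ad$ and $\deg X=bd$, where $a\leq b$ are coprime. By Corollary \ref{factor}, it is enough to show that $a=1$.

For any $k\geq1$ we have $k\in\D(A)$ if and only if $k\deg X\in\D(B)$: one direction follows by composing with $X$, and the other from Corollary \ref{factor}. The same is true for $X_0$, so
$$kad\in\D(B)\iff kbd\in\D(B).$$
Thus, for each $j\geq1$, the set $\D(B)$ contains either all or none of the numbers $a^jd,\ a^{j-1}bd,\ \dots,\ b^jd$. By induction it contains all of them. Indeed, this holds for $j=1$, and if $a^jd\in\D(B)$, then $a^jbd=\LCM(a^jd,bd)\in\D(B)$ by Theorem \ref{lattice}. If $a>1$, then $b>a$, and for large $j$ the pair $a^jd$, $b^jd$ contradicts Theorem \ref{key}. \qed

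\subsection{Proof of Theorem \ref{curves}}

If $u$ and $v$ have coprime positive degrees $p$ and $q$, then $u(x)-v(y)$ is irreducible, because so is its leading form $\alpha x^p-\beta y^q$ for the weights $q$ and $p$. The equations $t\circ u=u\circ f$ and $t\circ v=v\circ g$ make the curve $u(x)=v(y)$ invariant. Notice also that an invariant line $x=\xi$ is obtained from $u=x$, $v=\xi$, $t=f$, and similarly for a line $y=\eta$.

Now take any other irreducible invariant curve, and let $\Gamma$ be its compact Riemann surface. The coordinates $x,y$ are non-constant meromorphic functions on $\Gamma$, and $(f,g)$ induces a map $h\colon\Gamma\to\Gamma$ of degree $n=\deg f$ with
$$x\circ h=f\circ x,\qquad y\circ h=g\circ y.$$
The finite non-empty set $S$ of points where $x$ or $y$ has a pole satisfies $h^{-1}(S)=S$. So $h$ is totally ramified at each point of $S$, and the Riemann--Hurwitz formula gives $|S|\leq2-2\,\mathrm{genus}(\Gamma)$. Hence $\Gamma$ is the sphere and $|S|\leq2$.

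Suppose that $|S|=2$. Choose a coordinate $\tau$ such that $S=\{0,\infty\}$, $h=\tau^{\pm n}$, and $x$ has a pole of maximal order $a$ at $\infty$. Let $\varphi$ and $\psi$ be the functions of Section 2 for the polynomial $f$. Near infinity, $\theta=\varphi\circ x$ satisfies $\theta(\tau^{n^2})=\theta(\tau)^{n^2}$. This forces $\theta=c\tau^a$, since otherwise the second non-zero terms of the two sides would have different exponents. Thus $\psi(c\tau^a)=x(\tau)$ is a Laurent polynomial with exponents between $-a$ and $a$. Then $\psi(w)$ is a linear combination of $w$, $1$, $w^{-1}$, and $f$ is special by Lemma \ref{special} with $b=1$, a contradiction.

So we may take $S=\{\infty\}$. Then $h$ is a polynomial, and $x,y$ are semiconjugacies from $h$ to $f,g$. Theorem \ref{lattice} gives polynomials $u,v$ of coprime degrees such that $u\circ x=v\circ y$ is a semiconjugacy from $h$ to some $t$. By Corollary \ref{factor}, $t\circ u=u\circ f$ and $t\circ v=v\circ g$. Our curve lies in the irreducible curve $u(x)=v(y)$, and hence coincides with it. \qed

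\subsection{Proof of Theorem \ref{equiv}}

Obviously (iii) implies (i). So does (ii), because $V$ and $U$ are semiconjugacies between $U\circ V$ and $V\circ U$ in the two directions.

Assume (i), and set $n=\deg B$. We claim that there is a semiconjugacy $X$ from $B$ to $A$ whose degree divides $n^d$ for some $d\geq1$. If $B$ is non-special, take any semiconjugacies $X$ from $B$ to $A$ and $Z$ from $A$ to $B$. Both $Z\circ X$ and $B^{\circ d}$ are semiconjugacies from $B$ to itself, so Theorem \ref{fixed} shows that $\deg(Z\circ X)$ divides $n^d$ for large $d$.

If $B$ is special, we show that $A$ and $B$ are conjugate, so that one can take $\deg X=1$. For every $m$, the polynomial $z^m$ is a semiconjugacy from $z^n$ to itself, and $T_m$ is a semiconjugacy from $\varepsilon T_n$ to $\varepsilon^mT_n$, where $\varepsilon=\pm1$. By Corollary \ref{factor}, semiconjugacies from $B$ of equal degree have conjugate targets. Hence $A$ is conjugate either to $B$ or to $T_n$. In the second case the same argument applied to $B\leq A$ shows that $B$ is conjugate to $T_n$ too. This proves the claim.

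Corollary \ref{factor}, applied to $X$ and $B^{\circ d}$, now gives (iii). To obtain (ii), use Theorem \ref{lattice} to choose, for $0\leq i\leq d$, a semiconjugacy $X_i$ of degree $\GCD(\deg X,n^i)$ from $B$ to some $B_i$, with $X_0=z$ and $X_d=X$. Then $B_0=B$ and $B_d=A$. Since
$$\deg X_i\mid\deg X_{i+1}\mid\deg(X_i\circ B),$$
Corollary \ref{factor} gives $X_{i+1}=V\circ X_i$ and $X_i\circ B=U\circ X_{i+1}$ for some polynomials $U,V$. Therefore
$$B_i\circ X_i=U\circ V\circ X_i,\qquad B_{i+1}\circ X_{i+1}=V\circ X_i\circ B=V\circ U\circ X_{i+1}.$$
Thus $B_i=U\circ V$ and $B_{i+1}=V\circ U$, so $A\sim B$. \qed

\end{document}
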